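\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\uS}{\underline{S}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\title[A Short Proof of Homogenization in Space-Time Domains]{A Short Proof of Homogenization with Oscillating Dirichlet Conditions in Space-Time Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Y.~P.~Zhang. It states that fully nonlinear parabolic equations with periodically oscillating Dirichlet data homogenize in a space-time domain whose lateral boundary, apart from a small set, either has irrational normal or is flat and moving. One compactness lemma solves all the boundary layer problems, and one growth lemma carries boundary values from each scale to the next. The continuity of the homogenized boundary data follows from the convergence and needs no argument of its own.
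\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with fully nonlinear parabolic equations in moving domains, when both the equation and the Dirichlet data oscillate. Given $d\geq1$, $T>0$ and bounded domains $\Omega(t)\subset\R^d$, put
\[
\Omega_T:=\bigcup_{0<t<T}\Omega(t)\times\{t\},\qquad
\partial_l\Omega_T:=\bigcup_{0<t<T}\partial\Omega(t)\times\{t\},\qquad
\Gamma_0:=\Omega(0)\times\{0\}.
\]
We study the limit as $\eps\to0$ of the solutions of
\begin{equation}\label{main}
\left\{\begin{aligned}
&\partial_tu^\eps-F\big(D^2u^\eps,x,\tfrac x\eps,t,\tfrac t{\eps^2}\big)=0&&\text{in }\Omega_T,\\
&u^\eps=g\big(x,\tfrac x\eps,t,\tfrac t{\eps^2}\big)&&\text{on }\partial_p\Omega_T:=\partial_l\Omega_T\cup\Gamma_0.
\end{aligned}\right.
\end{equation}
Here $F$ is uniformly elliptic with constants $\lambda,\Lambda$, and $F,g$ are periodic in the fast variables. The hypotheses are listed in Section \ref{s:prelim}.

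\smallskip

Away from the boundary the limit is well understood. It solves an equation with a homogenized operator $\bar F$, by work of Evans \cite{E} in the elliptic case and Marchi \cite{M} in the parabolic case. Oscillating initial data were studied by Alvarez and Bardi \cite{AB}. Barles and Mironescu \cite{BM} treated oscillating Dirichlet data in half-spaces, and also data that oscillate in time. Feldman \cite{F}, building on \cite{CKL}, proved homogenization of elliptic problems in general domains for which few boundary points have a \emph{rational} normal, that is, a normal in $\R\Z^d$. At such points the homogenized data are in general discontinuous \cite{FK}. Zhang \cite{Z} studied \eqref{main} and discovered that a flat piece of boundary with rational normal does no harm if it moves.

To state his result, let $\nu$ be the inner spatial normal of $\partial_l\Omega_T$ and $c$ its speed in the direction $\nu$. Set
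\begin{align*}
\Gamma_1&:=\{X\in\partial_l\Omega_T\mid \nu(X)\text{ is irrational}\},\\
\Gamma_2&:=\{X\in\partial_l\Omega_T\mid \nu\text{ is rational and constant near $X$, and }c(X)\neq0\},
\end{align*}
and $\Gamma:=\Gamma_0\cup\Gamma_1\cup\Gamma_2$. The condition $c\neq0$ is imposed in the text of \cite[Section 3.2]{Z}, and it cannot be dropped. For the heat equation on $(0,1)$ with $g=\cos2\pi y$, the value at $x=1$ is $\cos(2\pi/\eps)$, and $u^\eps$ has no limit.

The homogenized boundary data $\bar g:\Gamma\to\R$ come from boundary layer problems in half-spaces (Section \ref{s:layers}). The following is the main theorem of \cite{Z}, in the stronger form given in Section 7 of that paper.

\begin{mainthm}\label{thmA}
Let $d\geq1$ and assume (F1)--(F4) and (O). Suppose that $\partial_l\Omega_T\setminus\Gamma$ has zero $d_0$-dimensional parabolic Hausdorff content, where $d_0:=d\lambda/\Lambda$. This holds in particular if its Hausdorff dimension is less than $\frac{d\lambda}{2\Lambda}$. Then $\bar g$ is continuous on $\Gamma$, the problem
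\begin{equation}\label{hom}
\left\{\begin{aligned}
&\partial_t\bar u-\bar F(D^2\bar u,x,t)=0&&\text{in }\Omega_T,\\
&\bar u=\bar g&&\text{on }\Gamma
\end{aligned}\right.
\end{equation}
has exactly one bounded solution, and $u^\eps\to\bar u$ locally uniformly in $\Omega_T$.
\end{mainthm}

Our aim is a simpler proof of this theorem. It differs from the proof in \cite{Z} in three ways.

First, we solve the half-space problem for all positions of the boundary plane at once. The value of the solution at height $R$ above a point $Z$ of the plane is then a periodic function of $Z$, and these functions are equicontinuous. The Arzel\`a--Ascoli theorem produces the boundary layer limit. The same lemma serves for irrational normals, for the bottom, and for both layers at rational normals. It needs no discrepancy estimate.

Second, one elementary growth lemma gives the maximum principle in half-spaces, the attainment of boundary values at the scales $\eps$, $\sqrt\eps$ and $1$, and uniqueness for \eqref{hom}. Its conclusion does not require a flat or stationary boundary. We therefore never pass to a moving frame, and no drift term appears.

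Third, we show directly that any subsequential limit of $u^\eps$ tends to $\bar g(X_0)$ at each $X_0\in\Gamma$. This forces $\bar g$ to be continuous. The study of how the boundary layer limits depend on the normal and on the operator \cite[Section 4]{Z} is thus not needed for Theorem \ref{thmA}.

\smallskip

Several ideas below are borrowed. The two layers at the scales $\eps$ and $\sqrt\eps$, and the Gaussian barrier of Section \ref{s:unique}, are Zhang's. Summing barriers over a cover of the exceptional set follows \cite{F,Z}; see \cite{VM} for other results on exceptional sets. From \cite{BM} we take the translation of the domain past the boundary layer, and the use of the maximum principle to pass from a sequence of heights to all heights. Lifting a half-space problem to the torus is a device of G\'erard-Varet and Masmoudi \cite{GM}. The growth lemma is the slant cylinder lemma of Krylov and Safonov \cite{KS,FS}. We use no result of \cite{Z}, and we do not discuss its further theorems on extending $\bar g$ beyond $\Gamma$.

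\subsection{Outline}
Section \ref{s:prelim} lists the assumptions and the standard interior results that we quote, and proves the localization lemmas. In Section \ref{s:layers} we solve the boundary layer problems and define $\bar g$. Section \ref{s:bdry} shows that limits of $u^\eps$ attain these values. Section \ref{s:unique} proves uniqueness and completes the proof of Theorem \ref{thmA}.

\section{Notations, Assumptions and Preliminaries}\label{s:prelim}

Points of $\R^{d+1}$ are written $X=(x,t)$, $Y=(y,s)$, $Z=(z,\tau)$, and we abbreviate $F(M,x,y,t,s)$ and $g(x,y,t,s)$ to $F(M,X,Y)$ and $g(X,Y)$. Parabolic dilations and cylinders are
\[
r\circ(x,t):=(rx,r^2t),\qquad Q_r(x,t):=B_r(x)\times(t-r^2,t+r^2).
\]
A set has zero $d_0$-dimensional parabolic Hausdorff content if it can be covered by cylinders $Q_{r_j}(X_j)$ with $\sum r_j^{d_0}$ arbitrarily small. A Euclidean ball of radius $r\leq1$ lies in a cylinder of radius $\sqrt r$, which gives the remark on dimension in Theorem \ref{thmA}.

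The spectral norm of a symmetric matrix is $|M|$. The letters $\omega,\omega_0$ denote moduli of continuity. Pucci's operators are
\[
\Pu^+(M):=\Lambda\Tr M_+-\lambda\Tr M_-,\qquad \Pu^-(M):=-\Pu^+(-M).
\]
Equations are understood in the viscosity sense, and solutions are continuous. We write $w\in\uS(K)$ if $w$ is upper semicontinuous and $\partial_tw-\Pu^+(D^2w)\leq K$, and $w\in S(K)$ if $\pm w\in\uS(K)$. Two facts follow at once from the definition.
\begin{itemize}
\item If $w\in\uS(0)$, and $\psi$ is smooth with $\partial_t\psi\leq\Pu^-(D^2\psi)$, then $w+\psi\in\uS(0)$.
\item If $w\geq0$, the inequality defining $\uS(0)$ needs checking only where $w>0$.
\end{itemize}

\subsection{The assumptions}
These are the hypotheses of \cite{Z}.
\begin{itemize}
\item[(F1)] $g$ is H\"older continuous, $F$ is locally Lipschitz, and
\begin{multline*}
|F(M_1,x_1,y_1,t,s)-F(M_2,x_2,y_2,t,s)|\\
\leq\omega_0\big(|M_1-M_2|+(|x_1-x_2|+|y_1-y_2|)(1+|M_1|+|M_2|)\big).
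\end{multline*}
\item[(F2)] $\lambda\Tr N\leq F(M+N,X,Y)-F(M,X,Y)\leq\Lambda\Tr N$ whenever $N\geq0$.
\item[(F3)] $F$ and $g$ are $\Z^{d+1}$-periodic in $Y$.
\item[(F4)] The limit $F^X(M,Y):=\lim_{\eps\to0^+}\eps F(M/\eps,X,Y)$ exists. Each $X_0$ has a neighbourhood and a constant $C_0$ such that $|F(M,X,Y)-F^X(M,Y)|\leq C_0$ for all $X$ in the neighbourhood and all $M,Y$.
\item[(O)] The sets $\Omega(t)$, $0\leq t\leq T$, are bounded and connected, and they are the time slices of an open set whose boundary is $C^1$ and has finite speed.
\end{itemize}
By (O), near a lateral boundary point $X_0$ with normal $\nu$ the domain is
\begin{equation}\label{graph}
\{x\cdot\nu>\gamma(x',t)\},\qquad x':=x-(x\cdot\nu)\nu,
\end{equation}
where $\gamma$ is $C^1$, $D_{x'}\gamma=0$ at $X_0$, and $\partial_t\gamma=c$ at $X_0$.

Call an operator $H(M,x,t)$ \emph{admissible} if it is continuous, satisfies (F2), and for every $\eta>0$ there is $C_\eta$ with
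\begin{equation}\label{adm}
|H(M,x,t)-H(M,\hat x,t)|\leq\eta+C_\eta|x-\hat x|(1+|M|).
\end{equation}
The inequality in (F1) implies a bound of this form, by dividing a segment into short pieces.

Fix $X_0$ and let $G:=F^{X_0}$. Since $F^X$ is positively homogeneous in $M$, (F4) gives $|r^2F(r^{-2}M,X,Y)-F^X(M,Y)|\leq C_0r^2$ for $X$ near $X_0$. So $F^X(M,Y)$ is continuous in all its variables, and $G$ is admissible and periodic with $G(0,\cdot)=0$. Homogeneity and periodicity then give, for $X$ near $X_0$,
\begin{equation}\label{freeze}
|r^2F(r^{-2}M,X,Y)-G(M,Y)|\leq C_0r^2+\omega(|X-X_0|)\,|M|.
\end{equation}

\subsection{Previous results}
We use freely that subsolutions are stable under locally uniform and decreasing limits, and that Perron's method solves Dirichlet problems for admissible operators \cite{CIL}.

\begin{lemma}[Comparison]\label{diff}
Let $H$ be admissible. If $u$ is a continuous subsolution and $v$ a continuous supersolution of $\partial_tu=H(D^2u,x,t)$ in an open set, then $u-v\in\uS(0)$ there.
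\end{lemma}

This is \cite[Theorem 8.2]{CIL}, applied in a small cylinder to $u$ and the supersolution $v+\phi$, where $\phi$ is a test function violating the conclusion.\footnote{The structure condition \cite[(3.14)]{CIL} holds by an observation of Ishii and Lions \cite{IL}. Let $A\leq B$ be the matrices in that condition, $\alpha$ its parameter, and $q=\Tr(B-A)$. Testing their matrix inequality with $(\xi,(1+h)\xi)$, for $|\xi|=1$ and $h\in\R$, gives $|B|^2\leq6\alpha q$. Hence $H(A,x,t)-H(B,\hat x,t)\leq-\lambda q+\eta+C_\eta|x-\hat x|(1+\sqrt{6\alpha q})\leq\eta+C'_\eta(|x-\hat x|+\alpha|x-\hat x|^2)$.}

\begin{theorem}[Interior estimate, {\cite{KS}, \cite[Theorem 4.19]{W}}]\label{holder}
There are $C,\beta>0$, depending only on $d,\lambda,\Lambda$, such that every $w\in S(K)$ in $Q_r(X)$ satisfies
\[
\osc_{Q_\rho(X)}w\leq C(\rho/r)^\beta\Big(\osc_{Q_r(X)}w+Kr^2\Big)\qquad\text{for }\rho\leq r.
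\]
\end{theorem}

\begin{theorem}[Interior homogenization, \cite{M}]\label{interior}
Let $F$ satisfy (F1)--(F4). For each $(M,X)$ there is exactly one number $\bar F(M,X)$ for which the cell problem
\[
\partial_s\chi+\bar F(M,X)=F(M+D^2\chi,X,Y)\quad\text{in }\R^{d+1}
\]
has a periodic solution $\chi(Y)$. The operator $\bar F$ is admissible, with the same $\lambda,\Lambda$. If subsolutions (supersolutions) of the equation in \eqref{main} converge locally uniformly in an open set along a sequence $\eps\to0$, the limit is a subsolution (supersolution) of $\partial_tu=\bar F(D^2u,X)$.
\end{theorem}

Let $u^\eps\in C(\overline{\Omega_T})$ solve \eqref{main}, and let $K$ bound $|F(0,X,Y)|$ for $X\in\overline{\Omega_T}$. Then $u^\eps\in S(K)$, and $u^\eps$ is bounded uniformly in $\eps$ by the maximum principle. The same is true of the rescalings $u^\eps(Z+r\circ Y)$ with $r\leq1$. By Theorem \ref{holder}, any sequence of these functions has a subsequence that converges locally uniformly away from the boundary.

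\subsection{Localization lemmas}

\begin{lemma}[Growth lemma]\label{growth}
For each $\kappa\in(0,1)$ there is $\theta=\theta(\kappa,d,\lambda,\Lambda)\in(0,1)$ with the following property. Let $t_1\leq3r^2$. Let $W:B_{2r}\times[0,t_1)\to[0,A]$ be upper semicontinuous, with $W\in\uS(0)$ for $t>0$. If $W(\cdot,0)$ vanishes on a ball of radius $\kappa r$ contained in $B_r$, then
\[
W\leq(1-\theta)A\quad\text{in }B_r\times[r^2,t_1).
\]
\end{lemma}

\begin{proof}
Scale so that $r=A=1$, and let $B_\kappa(z)$ be the ball. Fix $(x,t)\in B_1\times[1,t_1)$ and put $b=(x-z)/t$, so that $|b|\leq2$. Define
\[
\xi=y-z-sb,\qquad q=\kappa^2-|\xi|^2,\qquad \psi(y,s)=e^{-Ns}q^2.
\]
We have $\partial_s\psi=e^{-Ns}(-Nq^2+4q\,\xi\cdot b)$ and $D^2\psi=e^{-Ns}(8\,\xi\otimes\xi-4qI)$. In the slant cylinder $\{q>0,\ 0<s\leq t\}$, therefore,
\[
\partial_s\psi-\Pu^-(D^2\psi)\leq e^{-Ns}\big(-Nq^2+(8+4d\Lambda+8\lambda)q-8\lambda\kappa^2\big),
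\]
which is negative if $N=N(\kappa,d,\lambda,\Lambda)$ is large. So $W+\psi\in\uS(0)$ there. On the side of the cylinder $\psi=0$, and on its base $W=0$ and $\psi\leq1$. The maximum principle gives $W+\psi\leq1$, and so $W(x,t)\leq1-e^{-3N}\kappa^4$.
\end{proof}

We say that an open set $D$ \emph{satisfies $(E_r)$ at} $Z=(z,\tau)\in\partial D$ if, for every $\rho\leq r$, the slice $B_\rho(z)\times\{\tau-2\rho^2\}$ contains a ball of radius $\rho/4$ that misses $D$.

\begin{lemma}\label{decay}
Let $D$ satisfy $(E_r)$ at $Z$. Let $w$ be continuous on $\overline D\cap Q_r(Z)$ and belong to $\uS(K)$ in $D\cap Q_r(Z)$. If $w\leq\ell$ on $\partial D\cap Q_r(Z)$, and $w\leq\ell+A$ with $A\geq0$, then
\[
w\leq\ell+2Kr^2+CA(\rho/r)^\beta\quad\text{in }\overline D\cap Q_\rho(Z),\qquad\rho\leq r.
\]
The constants $C,\beta>0$ depend only on $d,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
Let $W=(w-\ell-K(t-\tau+r^2))_+$ in $D$ and $W=0$ elsewhere. Then $0\leq W\leq A$ and $W\in\uS(0)$ in all of $Q_r(Z)$. For $2\rho\leq r$, Lemma \ref{growth} with $\kappa=\frac14$, started at time $\tau-2\rho^2$, gives $\sup_{Q_\rho(Z)}W\leq(1-\theta)\sup_{Q_{2\rho}(Z)}W$. Now iterate.
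\end{proof}

The next corollary is how boundary values will pass from one scale to the next.

\begin{corollary}\label{transfer}
Let $D_n$ satisfy $(E_r)$ at $Z_n$, where $Z_n\to Z$. Let the functions $w_n\in C(\overline{D_n}\cap Q_r(Z_n))$ be uniformly bounded and belong to $S(K)$ in $D_n\cap Q_r(Z_n)$. Suppose that $w_n\to w$ pointwise on a set $D$, each point of which lies in $D_n$ for large $n$. If
\[
\limsup_{n\to\infty}|w_n(Y_n)-\ell|\leq\eta\qquad\text{whenever }\partial D_n\ni Y_n\to Z,
\]
then $\limsup_{D\ni Y\to Z}|w(Y)-\ell|\leq\eta$.
\end{corollary}

\begin{proof}
Given $\delta>0$, there is $r'\leq\min\{r,\delta\}$ such that $|w_n-\ell|\leq\eta+\delta$ on $\partial D_n\cap Q_{r'}(Z_n)$ for all large $n$. Apply Lemma \ref{decay} to $\pm w_n$ in $Q_{r'}(Z_n)$. Then let $n\to\infty$, $\rho\to0$ and $\delta\to0$, in this order.
\end{proof}

\section{The Boundary Layer Problems}\label{s:layers}

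Let $e\in\R^{d+1}$ be either a unit spatial vector $(\nu,0)$ or the time direction $(0,1)$, and put $P_a:=\{Y\mid Y\cdot e>a\}$. These half-spaces satisfy $(E_r)$ at each boundary point, for every $r$. All our boundary layer problems have the form
\begin{equation}\label{half}
\left\{\begin{aligned}
&\partial_sv=G(D^2v,Y)&&\text{in }P_a,\\
&v=f&&\text{on }\partial P_a.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{tail}
Let $G$ be admissible with $G(0,\cdot)=0$, let $f\in C(\R^{d+1})$, and let both be periodic with respect to a lattice $L\subset\R^{d+1}$ of full rank. Then \eqref{half} has exactly one bounded solution $v_a$ for each $a\in\R$. There is a continuous function $m$, with $m(a+k\cdot e)=m(a)$ for all $k\in L$, such that
\begin{equation}\label{taillim}
\sup\big\{|v_a(Y)-m(a)|\ \big|\ a\in\R,\ Y\cdot e\geq a+R\big\}\to0\quad\text{as }R\to\infty.
\end{equation}
\end{lemma}

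\begin{proof}
Letting $r\to\infty$ in Lemma \ref{decay}, we see that the maximum principle holds for bounded $w\in C(\overline{P_a})\cap\uS(0)$. With Lemma \ref{diff}, this gives uniqueness. For existence, solve the Dirichlet problem with data $f$ in bounded cylinders that exhaust $P_a$, and pass to the limit by Theorem \ref{holder} and Lemma \ref{decay}. We get $|v_a|\leq\|f\|_\infty$, and $|v_a(Y)-f(Y)|\leq\omega(Y\cdot e-a)$ with a modulus $\omega$ independent of $a$. Comparison in the smaller half-space now yields
\[
|v_a-v_b|\leq\omega(|a-b|)\quad\text{in }P_a\cap P_b.
\]

For $R\geq1$ define
\[
\mu_R(Z):=v_{Z\cdot e}(Z+Re),\qquad Z\in\R^{d+1}.
\]
Uniqueness gives $v_{a+k\cdot e}(Y+k)=v_a(Y)$ for $k\in L$, so $\mu_R$ is $L$-periodic. The cylinder $Q_{\sqrt R}(Z+Re)$ lies in $P_{Z\cdot e}$. Hence, by Theorem \ref{holder} and the bound on $v_a-v_b$,
\[
|\mu_R(Z)-\mu_R(Z')|\leq C\|f\|_\infty\big(\rho/\sqrt R\,\big)^\beta+\omega(|(Z-Z')\cdot e|)
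\]
whenever $Z'\in Q_\rho(Z)$ and $\rho\leq\sqrt R$. So the $\mu_R$ are equicontinuous, and $\mu_{R_j}\to\mu$ uniformly along some sequence $R_j\to\infty$. In the limit the same inequality reads $|\mu(Z)-\mu(Z')|\leq\omega(|(Z-Z')\cdot e|)$, for all $Z,Z'$. Thus $\mu(Z)=m(Z\cdot e)$, where $m$ is continuous and has the stated periods.

Finally, $|v_a-m(a)|\leq\|\mu_{R_j}-\mu\|_\infty$ on $\partial P_{a+R_j}$. By the maximum principle this bound holds throughout $P_{a+R_j}$, which proves \eqref{taillim}.
\end{proof}

Now fix $X_0\in\Gamma$. Take $e=(0,1)$ if $X_0\in\Gamma_0$, and $e=(\nu(X_0),0)$ otherwise. From here on, $v_a$ and $m$ are given by Lemma \ref{tail} for
\[
G=F^{X_0},\qquad f=g(X_0,\cdot),\qquad L=\Z^{d+1}.
\]

\subsection{Bottom and irrational normal cases}
If $X_0\in\Gamma_0$, set $\bar g(X_0):=m(0)$. If $X_0\in\Gamma_1$, the periods $\{k\cdot\nu\mid k\in\Z^d\}$ of $m$ are dense in $\R$. So $m$ is constant, and we let $\bar g(X_0)$ be its value.

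\subsection{Rational normal case}
Let $X_0\in\Gamma_2$. Now $m$ has a period $p>0$ but need not be constant. A second layer is needed, and it is governed by the homogenized operator of $G$. We record the form of Theorem \ref{interior} that applies there.

\begin{lemma}\label{frozen}
There is an operator $\bar G(M)$, satisfying (F2) and $\bar G(0)=0$, with the following property. Let $\delta_n,\eta_n\to0$ and $Y_n\in\R^{d+1}$, and suppose that
\[
\big|\partial_sw_n-G(D^2w_n,\,Y_n+\delta_n^{-1}\circ Y)\big|\leq\eta_n(1+|D^2w_n|)
\]
in an open set. If $w_n\to w$ locally uniformly, then $\partial_sw=\bar G(D^2w)$.
\end{lemma}

\begin{proof}
For small $\eta\neq0$ put
\[
G_\eta(M,Y):=|\eta|\,F(M/|\eta|,X_0,Y)+\eta(C_0+1+|M|).
\]
This operator satisfies (F1)--(F4) with constants $\lambda-|\eta|$, $\Lambda+|\eta|$, and it tends to $G$ locally uniformly as $\eta\to0$. For $\eta>0$, (F4) gives $G_\eta\geq G+\eta(1+|M|)$ and $G_{-\eta}\leq G-\eta(1+|M|)$. After translating $w_n$ by vectors that tend to zero, we may assume $Y_n\in\Z^{d+1}$. Theorem \ref{interior} then yields
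\[
\bar G_{-\eta}(D^2w)\leq\partial_sw\leq\bar G_\eta(D^2w).
\]

It remains to see that $\bar G_\eta(M)$ converges as $\eta\to0$. Testing the cell problem at the extrema of its solution $\chi_\eta$ gives $|\bar G_\eta(M)|\leq\max_Y|G_\eta(M,Y)|$. So Theorem \ref{holder} applies to $\chi_\eta$ with constants independent of $\eta$. By periodicity, the choice $\rho=\sqrt d$ with $r$ large bounds $\osc\chi_\eta$, and then the $\chi_\eta$ are equicontinuous. Hence each limit point of $\bar G_\eta(M)$ is a constant for which the cell problem of $G$ is solvable. By Lemma \ref{diff} there is at most one such constant, and we call it $\bar G(M)$. It inherits (F2), and $\bar G(0)=0$ since then $\chi=0$ is a solution.
\end{proof}

With $c=c(X_0)\neq0$, the second boundary layer problem is
\begin{equation}\label{second}
\left\{\begin{aligned}
&\partial_sV=\bar G(D^2V)&&\text{in }P_0,\\
&V(y,s)=m(cs)&&\text{on }\partial P_0.
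\end{aligned}\right.
\end{equation}
Lemma \ref{tail} applies with the lattice $\Z^d\times(p/|c|)\Z$. So there is a unique bounded solution $V$, and $V(Y)$ tends uniformly to a constant as $Y\cdot e\to\infty$. We let $\bar g(X_0)$ be this constant. In all three cases, $\bar g$ is defined by the same problems as in \cite{Z}.

\section{Homogenization on the Boundary}\label{s:bdry}

\begin{theorem}\label{bdry}
Assume (F1)--(F4) and (O). If $\eps_n\to0$ and $u^{\eps_n}\to u$ locally uniformly in $\Omega_T$, then
\[
\lim_{\Omega_T\ni X\to X_0}u(X)=\bar g(X_0)\qquad\text{for every }X_0\in\Gamma.
\]
\end{theorem}

Fix $X_0\in\Gamma$ and keep the notation of Section \ref{s:layers}. Near $X_0$ the domain is $\{t>0\}$ or has the form \eqref{graph}. This has three consequences.
\begin{enumerate}
\item[(a)] For some $r>0$, $\Omega_T$ satisfies $(E_r)$ at all boundary points $Z$ near $X_0$. In the lateral case, take the ball $B_{\rho/4}(z-\frac34\rho\nu)$. The condition is preserved by translating and by magnifying the domain.
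\item[(b)] For small $h>0$, the translate $\Omega_T+he$ lies in $\Omega_T$ in a fixed neighbourhood of $X_0$.
\item[(c)] If $\partial_p\Omega_T\ni Z_n\to X_0$ and $r_n\to0$, then $r_n^{-1}\circ(\Omega_T-Z_n)\to P_0$. That is, in any bounded set these domains eventually lie above graphs over $\partial P_0$ that tend uniformly to zero.
\end{enumerate}
By (a) and (b), Corollary \ref{transfer} applies to all the rescaled and translated domains below.

We begin at the scale $\eps$. Here the three cases need not be distinguished.

\begin{lemma}\label{layer1}
As $R\to\infty$,
\[
E_1(R):=\limsup_{\eps\to0,\ \partial_p\Omega_T\ni Z\to X_0}
\big|u^\eps(Z+\eps\circ Re)-m\big(e\cdot(\eps^{-1}\circ Z)\big)\big|\to0.
\]
\end{lemma}

\begin{proof}
Choose $\eps_n,Z_n$ that realize the upper limit. Write $\eps_n^{-1}\circ Z_n=k_n+\zeta_n$ with $k_n\in\Z^{d+1}$ and $\zeta_n\in[0,1)^{d+1}$. We may assume $\zeta_n\to\zeta$. Put
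\[
a=\zeta\cdot e,\qquad X_n(Y)=\eps_n\circ(k_n+Y),\qquad w_n(Y)=u^{\eps_n}(X_n(Y)).
\]
Then $X_n\to X_0$ locally uniformly, and the domains of $w_n$ converge to $P_a$ by (c). By periodicity,
\[
\partial_sw_n=\eps_n^2F(\eps_n^{-2}D^2w_n,X_n(Y),Y),
\]
and $w_n=g(X_n(Y),Y)$ on the boundary. A subsequence converges locally uniformly in $P_a$. The limit solves the equation in \eqref{half} by \eqref{freeze}, and it attains the data $f$ by Corollary \ref{transfer} with $\eta=0$. So the limit is $v_a$, and
\[
u^{\eps_n}(Z_n+\eps_n\circ Re)=w_n(\zeta_n+Re)\to v_a(\zeta+Re).
\]
Also $m(e\cdot(k_n+\zeta_n))=m(e\cdot\zeta_n)\to m(a)$. Hence $E_1(R)$ is at most the supremum in \eqref{taillim}.
\end{proof}

On $\Gamma_2$ we repeat the argument at the scale $\sqrt\eps$, with Lemma \ref{layer1} supplying the boundary values.

\begin{proposition}\label{layer2}
If $X_0\in\Gamma_2$, then as $R\to\infty$,
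\[
E_2(R):=\limsup_{\eps\to0,\ \partial_p\Omega_T\ni Z\to X_0}
\big|u^\eps(Z+\sqrt\eps\circ Re)-\bar g(X_0)\big|\to0.
\]
\end{proposition}

\begin{proof}
Near $X_0$ the boundary is $\{x\cdot\nu=\gamma(t)\}$, where $\gamma$ is $C^1$ and $\gamma'(t_0)=c$. Choose $\eps_n$ and $Z_n=(z_n,\tau_n)$ that realize the upper limit. Since $c\neq0$, we may assume that $\gamma(\tau_n)/\eps_n\to c\sigma$ modulo $p$, for some $\sigma\in\R$. Let
\[
w_n(Y)=u^{\eps_n}(Z_n+\sqrt{\eps_n}\circ Y).
\]
Its domain $D_n$ converges to $P_0$ by (c), and a subsequence of $w_n$ converges locally uniformly in $P_0$ to a bounded function $w$. By \eqref{freeze}, Lemma \ref{frozen} applies in bounded subsets of $P_0$ with $\delta_n=\sqrt{\eps_n}$. Thus $\partial_sw=\bar G(D^2w)$.

To find the boundary values of $w$, fix $Y_*=(y_*,s_*)\in\partial P_0$ and $h>0$. Suppose that $\partial D_n\ni Y_n=(y_n,s_n)\to Y_*$. Then $Z_n'=Z_n+\sqrt{\eps_n}\circ Y_n$ is a lateral boundary point tending to $X_0$, and by the mean value theorem
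\[
e\cdot(\eps_n^{-1}\circ Z_n')=\frac{\gamma(\tau_n+\eps_ns_n)}{\eps_n}\to c(\sigma+s_*)\quad\text{modulo }p.
\]
Since $w_n(Y_n+h\sqrt{\eps_n}\,e)=u^{\eps_n}(Z_n'+h\eps_ne)$, it follows that
\[
\limsup_{n\to\infty}\big|w_n(Y_n+h\sqrt{\eps_n}\,e)-m(c(\sigma+s_*))\big|\leq E_1(h).
\]
Apply Corollary \ref{transfer} in the domains $D_n+h\sqrt{\eps_n}\,e$, and then let $h\to\infty$. We find that $w(Y)\to m(c(\sigma+s_*))$ as $Y\to Y_*$.

Uniqueness for \eqref{second} now gives $w(y,s)=V(y,s+\sigma)$. Therefore $E_2(R)=|w(Re)-\bar g(X_0)|\leq\sup_{Y\cdot e=R}|V(Y)-\bar g(X_0)|$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
If $X_0\in\Gamma_0\cup\Gamma_1$, take $r_n=\eps_n$ and $E=E_1$. In these cases $m(e\cdot(\eps^{-1}\circ Z))=\bar g(X_0)$ for all boundary points $Z$ near $X_0$. If $X_0\in\Gamma_2$, take $r_n=\sqrt{\eps_n}$ and $E=E_2$. In each case, with $D_n=\Omega_T+r_n\circ Re$,
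\[
\limsup_{n\to\infty}|u^{\eps_n}(X_n)-\bar g(X_0)|\leq E(R)\qquad\text{whenever }\partial D_n\ni X_n\to X_0.
\]
Corollary \ref{transfer} gives $\limsup_{X\to X_0}|u(X)-\bar g(X_0)|\leq E(R)$. Let $R\to\infty$.
\end{proof}

\section{Uniqueness and Conclusions}\label{s:unique}

No boundary values are prescribed on $\partial_l\Omega_T\setminus\Gamma$ or on the edge $\partial\Omega(0)\times\{0\}$. The following maximum principle ignores both sets.

\begin{theorem}\label{maxpr}
Assume (O), and let $\Sigma\subset\partial_l\Omega_T$ have zero $d_0$-dimensional parabolic Hausdorff content. Let $w\in\uS(0)$ be bounded and continuous in $\Omega_T$, with $\limsup w\leq0$ at every point of $\partial_p\Omega_T\setminus\Sigma$. Then $w\leq0$ in $\Omega_T$.
\end{theorem}

\begin{proof}
For $t>0$ let $\Phi(x,t)=t^{-d_0/2}e^{-|x|^2/(4\Lambda t)}$. Then
\[
\Pu^+(D^2\Phi)=\Phi\,\Pu^+\Big(\frac{x\otimes x}{4\Lambda^2t^2}-\frac I{2\Lambda t}\Big)
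\leq\Phi\Big(\frac{|x|^2}{4\Lambda t^2}-\frac{d\lambda}{2\Lambda t}\Big)=\partial_t\Phi.
\]
Let $\phi=\vartheta(t)\Phi$, where $\vartheta$ is smooth and nondecreasing, vanishes for $t\leq\frac12$, and is constant for $t\geq1$. Choose this constant so that $\phi\geq\|w\|_\infty$ on $B_1\times[1,3]$. Then $\phi\geq0$ is smooth on $\R^{d+1}$, and
\[
\partial_t\phi\geq\Pu^+(D^2\phi),\qquad \phi(x,t)\leq C(|x|+|t|^{1/2})^{-d_0}.
\]

Fix $X_*\in\Omega_T$ and $\delta>0$. Cover $\Sigma$ by cylinders $Q_{r_j}(X_j)$ that meet $\Sigma$ and satisfy $\sum r_j^{d_0}<\delta$. Put
\[
\phi_j(X)=\phi\big(r_j^{-1}\circ(X-X_j)+(0,2)\big),
\]
so that $\phi_j\geq\|w\|_\infty$ on $Q_{r_j}(X_j)$. For small $\delta$ the points $X_j-(0,2r_j^2)$ stay a fixed distance from $X_*$. Hence $\sum\phi_j(X_*)\leq C_*\delta$, with $C_*$ independent of $\delta$.

Define $W=(w-\sum\phi_j)_+$ in $\Omega_T$, and $W=0$ in the rest of $\R^d\times(0,T)$. In $\Omega_T$ it is a decreasing limit of members of $\uS(0)$. It vanishes near $\Sigma$ and tends to zero at all other lateral boundary points. So $W\in\uS(0)$ in the whole strip. Its upper semicontinuous extension to $t=0$ vanishes outside $\partial\Omega(0)$.

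Since $\partial\Omega(0)$ is a compact $C^1$ hypersurface, there is $\kappa\in(0,1)$ such that every ball of radius $r\leq\sqrt T$ contains a ball of radius $\kappa r$ that misses $\partial\Omega(0)$. For any $(x,t)$ in the strip, apply Lemma \ref{growth} centred at $x$, with $r=\sqrt t$ and $t_1=\min\{3t,T\}$. It gives $W(x,t)\leq(1-\theta)\sup W$. Therefore $W\equiv0$, and so $w(X_*)\leq C_*\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every sequence $\eps_n\to0$ has a subsequence along which $u^{\eps_n}$ converges locally uniformly in $\Omega_T$. By Theorems \ref{interior} and \ref{bdry}, the limit $u$ is a bounded solution of \eqref{hom}. Since $\bar g(X_0)=\lim_{X\to X_0}u(X)$ at every $X_0\in\Gamma$, the function $\bar g$ is continuous on $\Gamma$.

If $u_1,u_2$ are bounded solutions of \eqref{hom}, then $u_1-u_2\in S(0)$ by Lemma \ref{diff}. Theorem \ref{maxpr}, with $\Sigma=\partial_l\Omega_T\setminus\Gamma$, gives $u_1=u_2$. So \eqref{hom} has exactly one bounded solution $\bar u$. Every subsequential limit equals $\bar u$, and hence $u^\eps\to\bar u$ locally uniformly.
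\end{proof}

\end{document}
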